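\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\dee}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\allowdisplaybreaks

\begin{document}
\title{Unbounded global-in-time solutions\\ of the Chipot--Weissler equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We settle the question of whether the Dirichlet problem for $\partial_tu=\Delta u+u^p-|\nabla u|^q$ with $2p/(p+1)<q<p$ can have unbounded global-in-time solutions in a bounded domain. On an interval, such solutions exist for exactly one length. In a ball, radial ones exist if and only if the radius is the first zero of the singular steady state, and this zero is finite when $(N-2)p\le N$. We construct solutions with infinitely many exponential grow-up rates. Under a spectral condition that always holds in one dimension, symmetric solutions have no other rates.
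\end{abstract}

\section{Introduction}
We are concerned with nonnegative solutions of the Chipot--Weissler problem
\[
\tag{P}\label{P}
\left\{
\begin{array}{ll}
\partial_tu=\Delta u+u^p-|\nabla u|^q,\quad & t>0,\ x\in B_R,\vspace{3pt}\\
u(t,x)=0, & t>0,\ x\in\partial B_R,\vspace{3pt}\\
u(0,x)=\varphi(x), & x\in B_R,
\end{array}
\right.
\]
where $p,q>1$, $N\ge1$, $B_R:=\{x\in\mathbb R^N:|x|<R\}$ with $0<R<\infty$, and $\varphi$ belongs to
$$
X:=\{\varphi\in C^1(\overline{B_R}):\ \varphi\ge0,\ \ \varphi=0\mbox{ on }\partial B_R\}.
$$
The equation was introduced in \cite{CW} to study how gradient damping affects blow-up. Problem~\eqref{P} has a unique maximal classical solution, which depends continuously on $\varphi$. If its existence time $T_m$ is finite, then the solution is unbounded (see \cite[Sections~35 and 36]{QS}). Three types of solutions are therefore conceivable:
\begin{itemize}
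\item[(a)] bounded global-in-time solutions;
\item[(b)] grow-up solutions, for which $T_m=\infty$ and $\sup_{t>0}\|u(t)\|_{L^\infty}=\infty$;
\item[(c)] finite-time blow-up solutions.
\end{itemize}
Small data give type (a), and large data give type (c) when $q<p$ \cite{SW}. Our subject is type (b), about which the following is known in bounded domains.
\begin{itemize}
\item Without the gradient term, there is no grow-up if $(N-2)p<N+2$ \cite{CL,G}.
\item If $q<2p/(p+1)$, the gradient term disappears under rescaling. There is no grow-up for $p$ in a subcritical range, which contains every $p>1$ when $N=1$; see \cite{F,PQS,QS}.
\item If $q\ge p$, all solutions are global and bounded \cite{F,Q,SW2}. In this range grow-up does occur in unbounded domains \cite{SW2}.
\end{itemize}
We treat the range
\begin{equation}\label{range}
\frac{2p}{p+1}<q<p .
\end{equation}
The closest earlier work is that of Quittner \cite{Q}. For suitable parameters he obtained singular steady states and time-increasing unbounded solutions below them, leaving open whether these solutions are global. To our knowledge, it has remained undecided whether grow-up can occur in a bounded domain under \eqref{range}; see the survey \cite{S}. We show that it can, and we determine exactly when it does for intervals and for radial solutions in balls.

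From now on \eqref{range} is assumed. A coefficient in front of $|\nabla u|^q$ can then be scaled to $1$ by changing $R$. Put
\begin{equation}\label{const}
\kappa:=\frac q{p-q},\qquad \sigma:=\kappa(p-1)-2>0,\qquad A:=\kappa^\kappa .
\end{equation}
Then $\kappa p=(\kappa+1)q$ and $A^p=(\kappa A)^q$, so that $v=A|x|^{-\kappa}$ solves $|\nabla v|^q=v^p$.

\begin{definition}\label{def}
A singular steady state is a positive nonincreasing solution of
\begin{equation}\label{ode}
U''+\frac{N-1}rU'+U^p-|U'|^q=0
\end{equation}
on an interval $(0,r_0)$ such that $\liminf_{r\to0}r^\kappa U(r)>0$.
\end{definition}
Up to continuation there is exactly one singular steady state (Proposition~\ref{P:U}). We denote it by $U$, and its maximal interval of positivity by $(0,R_*)$, where $R_*=R_*(N,p,q)\in(0,\infty]$.

Our first theorem says that grow-up singles out the radius $R_*$.

\begin{theorem}\label{T1}
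Assume \eqref{range}.
\begin{itemize}
\item[{\rm(1)}] Let $u$ be a grow-up solution to problem~\eqref{P}, radial if $N\ge2$. Then $R=R_*$, and
$$
u(t)\to U(|\cdot|)\quad\mbox{in } C^1_{\rm loc}(\overline{B_R}\setminus\{0\})\quad\mbox{as }t\to\infty.
$$
\item[{\rm(2)}] If $R=R_*$, then problem~\eqref{P} has radial grow-up solutions.
\item[{\rm(3)}] If $(N-2)p\le N$, in particular if $N\le2$, then $R_*<\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
{\rm(1)} In the range of assertion {\rm(3)}, the undamped equation has no grow-up solutions in any ball. Thus grow-up is created by the damping term.

\noindent{\rm(2)} If $N=1$ and $q=2<p$, then \eqref{ode} is a linear equation for $(U')^2$ as a function of $U$, and
$$
R_*=\int_0^\infty\Big(2\int_0^\infty e^{-2s}(v+s)^p\,\dee s\Big)^{-1/2}\dee v .
$$
\end{remark}

To describe the rates, let $R=R_*$ and define
\begin{equation}\label{A}
\begin{split}
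\omega(r)&:=r^{N-1}U'(r)^2\exp\Big(-q\int_r^R|U'(s)|^{q-1}\dee s\Big),\\
\cA g&:=-\frac{(\omega g')'}{\omega}-\frac{N-1}{r^2}g .
\end{split}
\end{equation}
This is the linearization of \eqref{ode} at $U$, written for perturbations of the form $U'g$. Its Friedrichs realization in $L^2((0,R),\omega\,\dee r)$ has simple eigenvalues $\lambda_1<\lambda_2<\cdots\to\infty$, and $\lambda_1>0$ if $N=1$ (Proposition~\ref{P:spec}).

\begin{theorem}\label{T2}
Assume \eqref{range} and $R=R_*$.
\begin{itemize}
\item[{\rm(1)}] {\bf Existence of rates}: For every $k$ with $\lambda_k>0$, there is a radial global-in-time solution such that
\begin{equation}\label{rate}
\lim_{t\to\infty}e^{-\kappa\lambda_kt}\|u(t)\|_{L^\infty}\in(0,\infty).
\end{equation}
\item[{\rm(2)}] {\bf Classification of rates}: If $0$ is not an eigenvalue of $\cA$, then every radial grow-up solution satisfies \eqref{rate} for some $k$ with $\lambda_k>0$.
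\item[{\rm(3)}] {\bf Stability}: If $\lambda_1>0$, then there is a nonempty open subset of $X$ whose solutions are global and satisfy
$$
C^{-1}e^{\kappa\lambda_1t}\le\|u(t)\|_{L^\infty}\le Ce^{\kappa\lambda_1t},\qquad t\ge0 .
$$
\end{itemize}
The spectral hypotheses in {\rm(2)} and {\rm(3)} always hold for $N=1$.
\end{theorem}

\begin{remark}
For $N\ge2$ we do not classify nonradial solutions, and for $(N-2)p>N$ we do not decide whether $R_*$ is finite. The case $q=2p/(p+1)$ is not treated here.
\end{remark}

Where $u$ is large, the gradient term dominates diffusion and carries information toward the peak. A moving barrier then shows that the peak collapses unless the surrounding profile is at least of order $|x|^{-\kappa}$. We combine this with nodal arguments in the style of \cite{CM,M,NS} to prove Theorem~\ref{T1}~(1).

For Theorem~\ref{T2} we write $u=U(r+h)$ and prove that the shift $h$ is transmitted almost unchanged from a small sphere to the origin. The height of the peak is thus governed by the linear evolution of $h$. The unstable modes are removed by a degree argument, as in \cite{HV}. Faster rates are excluded by intersection comparison with the constructed solutions, an idea used for type~II blow-up in \cite{Mi}. Infinite-time convergence to a singular steady state at a critical parameter is known for other equations; see \cite{DGLV,SV}.

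Section~2 collects the tools and studies $U$ and $\cA$. Section~3 proves the convergence of grow-up solutions, and Section~4 constructs and classifies their rates. The theorems are deduced in Section~5.

\section{Preliminaries}
The letters $c$ and $C$ stand for positive constants that may change from line to line. If $N=1$ or $u$ is radial, we write $u(t,r):=u(t,re_1)$ for $r\in[-R,R]$. For $N=1$, radial means even. We use freely the comparison principle, Hopf's lemma, local parabolic estimates, and the preservation of radial monotonicity.

We also quote three results. In the first two, $z$ is a classical solution of
$$
\partial_tz=\partial_r^2z+c_1\partial_rz+c_0z\quad\mbox{on }(t_1,t_2)\times[r_1,r_2],
$$
where $c_0$ and $c_1$ are bounded on compact subsets.
\begin{itemize}
\item[(Z)] Suppose that $z$ vanishes for all $t$ at one endpoint and never vanishes at the other. Then the number of zeros of $z(t)$ in $[r_1,r_2]$ is finite and nonincreasing, and it drops whenever $z(t)$ has a multiple zero \cite{A,C}.
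\item[(UC)] If $z=\partial_rz=0$ at $r=r_2$ for all $t$, then $z\equiv0$ (apply \cite{SS} to the extension by zero).
\item[(B)] If $\varphi\in X\setminus\{0\}$, then the solution of \eqref{P} with initial function $\ell\varphi$ blows up in finite time for all large $\ell$ \cite{SW}.
\end{itemize}

The first lemma is the classical nodal line argument.

\begin{lemma}\label{L:arc}
Let $z$ be the difference of two classical solutions of the equation in \eqref{P} on $[t_1,t_2]\times\overline{B_R}$, both radial if $N\ge2$. Every point $(t_2,r)$ with $z(t_2,r)\ne0$ is joined to the parabolic boundary of $[t_1,t_2]\times[-R,R]$ by an arc in this rectangle along which $z\ne0$. In particular, if $z=0$ at $r=\pm R$, then the number of sign changes of $z(t)$ is nonincreasing.
\end{lemma}
{\bf Proof.}
The function $z$ solves a linear parabolic equation with bounded coefficients. A component of $\{z\ne0\}$ that misses the parabolic boundary would violate the maximum principle, applied to the rotated component if $N\ge2$. The last assertion holds because arcs on which $z$ has opposite signs cannot cross.
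$\Box$\vspace{5pt}

Next we bound the gradient away from the peak.

\begin{lemma}\label{L:grad}
Let $u$ be a solution to problem~\eqref{P}, radial if $N\ge2$. Let $r_1\in C^1([t_1,t_2))$ satisfy $|r_1'|\le1$ and $-R\le r_1\le R-\delta$, where $\delta>0$, and assume $r_1\ge0$ if $N\ge2$. Put $d:=r-r_1(t)$. Suppose that, for $r_1(t)<r\le R$,
$$
\partial_ru\le0,\quad u\le Md^{-\kappa}\quad\mbox{for }t\in[t_1,t_2),\qquad
|\partial_ru|\le Md^{-\kappa-1}\quad\mbox{for }t=t_1 .
$$
Then $|\partial_ru|\le Cd^{-\kappa-1}$ in this region, where $C=C(M,\delta,R,N,p,q)$.
\end{lemma}
{\bf Proof.}
On $[R-\delta/2,R]$ we have $u\le C$ and $\partial_tu\le\partial_r^2u+C$. Comparison with $C'(R-r)-C(R-r)^2/2$, for large $C'$, bounds $v:=-\partial_ru$ at $r=R$. Where $v>0$,
$$
\partial_tv-\partial_r^2v-\frac{N-1}r\partial_rv+\frac{N-1}{r^2}v-pu^{p-1}v-qv^{q-1}\partial_rv=0 .
$$
By \eqref{const}, $(\kappa+1)(q-1)=1+\sigma$. Hence, if $v$ is replaced by $\bar v:=Ld^{-\kappa-1}$, the left-hand side is at least
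$$
\bar v\,d^{-2-\sigma}\big(q(\kappa+1)L^{q-1}-C\big).
$$
This is positive for large $L$, so $v$ cannot touch $\bar v$ for a first time.
$\Box$\vspace{5pt}

Singular solutions of \eqref{ode} have been studied in \cite{BVV,Q}. We prove the properties that we need.

\begin{proposition}\label{P:U}
There is exactly one singular steady state $U$. It satisfies $U'<0$ on $(0,R_*)$, and also at $R_*$ if $R_*<\infty$. As $r\to0$,
\begin{equation}\label{Uasy}
U\sim Ar^{-\kappa},\qquad U'\sim-\kappa Ar^{-\kappa-1},\qquad U''=O(r^{-\kappa-2}).
\end{equation}
Moreover, $R_*<\infty$ if $(N-2)p\le N$.
\end{proposition}
{\bf Proof.}
A critical point of a positive solution of \eqref{ode} is a strict local maximum. Hence a singular steady state has $U'<0$ as long as it is positive. Write $U=Aw^{-\kappa}$, and regard $r$ and $P:=w'>0$ as functions of $w$. Then \eqref{ode} becomes
\begin{equation}\label{sys}
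\frac{\dee r}{\dee w}=\frac1P,\qquad
\frac{\dee P}{\dee w}=Kw^{-1-\sigma}G(P)+\frac{(\kappa+1)P}w-\frac{N-1}r,
\end{equation}
where $K:=A^{p-1}/\kappa$ and $G(P):=P^{-1}-P^{q-1}$. The function $G$ is decreasing, $G(1)=0$, and $G'\le-1/4$ on $[1/2,2]$.
\vspace{3pt}

\noindent\underline{Step 1.} We prove existence. Solve \eqref{sys} from $w=r=\delta$, $P=1$. While $P\in[1/2,2]$, we have $r/w\in[1/2,2]$, and the last two terms in \eqref{sys} are together bounded by $C_0/w$. Choose $L$ and $w_0$ with $KL>4C_0$ and $Lw_0^\sigma<1/2$. Then the inequality $|P-1|\le Lw^\sigma$ persists on $[\delta,w_0]$. Letting $\delta\to0$ along a subsequence, we obtain a solution on $(0,w_0]$ with
$$
P=1+O(w^\sigma),\qquad r\sim w,\qquad \dee P/\dee w=O(1/w).
$$
This gives \eqref{Uasy}. The energy $(U')^2/2+U^{p+1}/(p+1)$ decreases, so $U$ continues up to its first zero, if there is one. At that zero $U'\ne0$ by uniqueness for \eqref{ode}.
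\vspace{3pt}

\noindent\underline{Step 2.} We prove uniqueness. Any singular steady state satisfies $w\le Cr$ near the origin. Let $\eta\in(0,1)$. For small $w$, the inequality $P\le1-\eta$ implies $\dee P/\dee w\ge cw^{-1-\sigma}$. It would therefore persist as $w$ decreases and would make $P$ negative. Hence $\liminf_{w\to0}P\ge1$.

For each $L>2$ and small $w$, we similarly have $\dee P/\dee w\le-cw^{-1-\sigma}$ whenever $P\in[1+\eta,L]$. Thus $\limsup_{w\to0}P>1$ would force $P\to\infty$. Then $r=o(w)$, which is impossible. So $P\to1$.

Given two such solutions, put $D:=P_1-P_2$ and $m(w):=\sup_{(0,w]}|D|$. Then $|r_1-r_2|\le Cwm(w)$, and \eqref{sys} gives
$$
\frac{\dee|D|}{\dee w}\le-cw^{-1-\sigma}|D|+\frac{Cm(w)}w
$$
for small $w$. Since $D(0+)=0$, we get $m(w)\le Cw^\sigma m(w)$. Hence $D=0$.
\vspace{3pt}

\noindent\underline{Step 3.} Suppose that $R_*=\infty$. Both $U$ and the energy converge as $r\to\infty$. Hence $U'\to0$, and then $U\to0$ by \eqref{ode}. Put $\bar q:=\min\{q,2\}$ and $\gamma:=\bar q(p+1)/2-p>0$. For large $r$,
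$$
|U'|^q\le|U'|^{\bar q}=U^\gamma\Big(\frac{(U')^2}U\Big)^{\bar q/2}(U^p)^{1-\bar q/2}
\le U^\gamma\Big(\frac{(U')^2}U+U^p\Big).
$$
Consequently $V:=\int_0^U\exp(-s^\gamma/\gamma)\,\dee s$ satisfies $-\Delta V\ge V^p/2$ for large $|x|$. This inequality has no positive solution near infinity when $(N-2)p\le N$ (see \cite{BV}; for $N=1$, use concavity).
$\Box$\vspace{5pt}

In the rest of this section $R=R_*$. Define $a:=|U'|^{q-1}$ and $b:=-U''/U'$. Then $a'=-(q-1)ab$, and \eqref{ode} gives $b=(N-1)/r+a-U^p/|U'|$. By \eqref{Uasy}, on $(0,R]$,
\begin{equation}\label{ab}
cr^{-1-\sigma}\le a\le Cr^{-1-\sigma},\qquad |b|\le\frac Cr,\qquad |a'|+|b'|\le Cr^{-2-\sigma}.
\end{equation}
The weight in \eqref{A} satisfies
\begin{equation}\label{om}
\frac{\omega'}\omega=\frac{N-1}r+qa-2b,\qquad \omega\le C\exp(-cr^{-\sigma}).
\end{equation}
We write $\|\cdot\|_\omega$ for the norm of $L^2((0,R),\omega\,\dee r)$. Every power of $r$ has finite norm.

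\begin{proposition}\label{P:spec}
The operator $\cA$ on $C_c^\infty(0,R)$ is bounded below, and its Friedrichs extension has compact resolvent. The eigenvalues are simple. The eigenfunctions $g_k$ are continuous on $[0,R]$ and can be normalized so that
\begin{equation}\label{gk}
g_k(0)=1,\qquad g_k(R)=0,\qquad |g_k'|\le C_kr^{\sigma-1},\qquad |g_k''|\le C_kr^{-2}.
\end{equation}
If $N=1$, then $\lambda_1>0$.
\end{proposition}
{\bf Proof.}
By \eqref{ab} and \eqref{om}, $(\omega r^{-1-\sigma})'\ge\omega(cr^{-2-2\sigma}-C)$. Multiplying by $g^2$ and integrating by parts, we get
\begin{equation}\label{hardy}
\|r^{-1-\sigma}g\|_\omega\le C(\|g'\|_\omega+\|g\|_\omega),\qquad g\in C_c^\infty(0,R).
\end{equation}
So the potential $r^{-2}$ has relative form bound zero, and the form domain embeds compactly into $L^2((0,R),\omega\,\dee r)$.

For small $s$ we have $(\omega s^{\sigma-1})'\ge c\,\omega s^{-2}$, and hence $\int_0^s\omega\tau^{-2}\dee\tau\le C\omega(s)s^{\sigma-1}$. By contraction, the equation
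$$
g(r)=1-\int_0^r\frac1{\omega(s)}\int_0^s\omega(\tau)\Big(\lambda+\frac{N-1}{\tau^2}\Big)g(\tau)\,\dee\tau\,\dee s
$$
has a continuous solution near $0$. It continues to a solution of $\cA g=\lambda g$ on $(0,R]$ that obeys the derivative bounds in \eqref{gk}.

For an independent solution $\tilde g$, the Wronskian $\omega(g\tilde g'-g'\tilde g)$ is a nonzero constant. If $\tilde g$ were in the form domain, then \eqref{hardy} would give $\int_0^R\omega^{-1}\dee r<\infty$, contrary to \eqref{om}. Thus every eigenfunction is a multiple of $g$. Finally, for $N=1$ we have $\lambda_1\|g_1\|_\omega^2=\|g_1'\|_\omega^2>0$.
$\Box$

\section{Convergence of grow-up solutions}
This section establishes the necessity of $R=R_*$.

\begin{proposition}\label{P:conv}
Let $u$ be a grow-up solution to problem~\eqref{P}, radial if $N\ge2$. Then $R=R_*$, and $u(t)\to U(|\cdot|)$ in $C^1_{\rm loc}(\overline{B_R}\setminus\{0\})$.
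\end{proposition}
The proof rests on two lemmas. The first says that only one peak survives.

\begin{lemma}\label{L:peak}
Let $u$ be as in Proposition~{\rm\ref{P:conv}}. For large $t$ there is $\xi(t)$ such that $u(t)$ is nondecreasing on $[-R,\xi(t)]$ and nonincreasing on $[\xi(t),R]$, and $\xi(t)$ tends to a limit $\xi\in[-R,R]$. If $u$ is radial, one can take $\xi(t)=0$.
\end{lemma}
{\bf Proof.}
By positivity and Hopf's lemma, $\{r:u(1,r)>\ell\}$ is an interval for all small $\ell>0$. Suppose that at a time $T>1$ there are points $r'<r<r''$ and a level $\ell$ with
$$
u(T,r)<\ell<\min\{u(T,r'),u(T,r'')\}.
$$
Let $\theta'=\theta^p$ and $\theta(T)=\ell$, and apply Lemma~\ref{L:arc} to $u-\theta$ on $[1,T]$. The arcs from $r'$ and $r''$ end on $\{t=1\}$, because $u<\theta$ on the lateral boundary. The arc from $r$ is trapped between them. Hence $\{u(1)>\theta(1)\}$ is not an interval. Since $\theta(1)\le((p-1)(T-1))^{-1/(p-1)}$, this is impossible for large $T$. This proves the monotonicity, and the lemma in the radial case.

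Let $N=1$ and $\rho\in(0,R)$. We apply (Z) to $u(t,2\rho-r)-u(t,r)$ on $[\rho,R]$. It shows that $\partial_ru(t,\rho)\ne0$ for large $t$, so $\xi(t)$ eventually stays on one side of $\rho$. The same holds for $\rho\in(-R,0)$. Hence $\xi(t)$ converges.
$\Box$\vspace{5pt}

The second lemma shows that a peak of any height is eroded if the solution is moderate next to it.

\begin{lemma}\label{L:erode}
There is $\rho_0>0$ with the following property. Let $u$ be a solution to problem~\eqref{P}, $\xi\in\mathbb R$, $0<\rho\le\rho_0$, and $1\le T<T_m$. If
$$
u\le\frac A2(2\rho)^{-\kappa}\quad\mbox{on }[T-1,T]\times(B_R\cap\{x_1=\xi+\rho\}),
$$
then $u(T,x)\le\frac A2(x_1-\xi+\rho)^{-\kappa}$ for $x\in B_R$ with $|x_1-\xi|<\rho$.
\end{lemma}
{\bf Proof.}
Put $L:=A/2$, $d:=x_1-\xi-\rho+2\rho(t-T+1)$, and $\bar u:=Ld^{-\kappa}$. Then
\begin{align*}
&\partial_t\bar u-\Delta\bar u-\bar u^p+|\nabla\bar u|^q\\
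&\qquad=d^{-\kappa p}\big[(\kappa L)^q-L^p-\kappa(\kappa+1)Ld^\sigma-2\rho\kappa Ld^{1+\sigma}\big].
\end{align*}
Since $(\kappa L)^q>L^p$, this is positive for $0<d\le2\rho$ if $\rho_0$ is small. Compare $u$ and $\bar u$ in the region $\{d>0,\ x_1<\xi+\rho,\ x\in B_R\}$. This region is empty at $t=T-1$. Moreover, $\bar u\to\infty$ as $d\to0$, and $u\le\bar u$ on the rest of the lateral boundary. Hence $u\le\bar u$.
$\Box$\vspace{5pt}

\noindent{\bf Proof of Proposition~\ref{P:conv}.}
Let $\xi$ be given by Lemma~\ref{L:peak}. If $\xi=R$, the hypothesis of Lemma~\ref{L:erode} is void, and $\|u(t)\|_{L^\infty}=u(t,\xi(t))$ would be bounded. The case $\xi=-R$ is symmetric, so $|\xi|<R$.

Fix $r_1\in(\xi,R)$. For large $t$ we have $u(t,r)\ge u(t,r_1)$ on the fixed interval $[(\xi+r_1)/2,r_1]$. By (B) and comparison, $u(t,r_1)$ is bounded. Lemma~\ref{L:grad} and parabolic estimates then show that, for any $t_n\to\infty$, a subsequence of $u(t_n+\cdot)$ converges in $C^{1;2}_{\rm loc}(\mathbb R\times(\xi,R])$. In particular, $\beta(t):=\partial_ru(t,R)$ is bounded.
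\vspace{3pt}

\noindent\underline{Step 1.} Fix $\tau>0$. We claim that $\beta(t+\tau)-\beta(t)$ is eventually nonnegative or eventually nonpositive.

Put $z(t):=u(t+\tau)-u(t)$. Since $u$ is unbounded, $z(t_0,r_0)\ne0$ for some $t_0>0$ and some $r_0$. If $N\ge2$, we may take $r_0=0$, because $u(t,0)$ is unbounded. Applying (Z) on each side of a neighborhood of $r_0$, for $t$ near $t_0$, we see that $z(t_0)$ has finitely many zeros.

Suppose that $\partial_rz(\cdot,R)$ has strictly alternating signs at times $t_1<\cdots<t_j$ after $t_0$. Lemma~\ref{L:arc} gives arcs from the points $(t_i,R)$ to $\{t=t_0\}$ along which $z$ has alternating signs. Consecutive arcs are disjoint, so each one ends to the left of its predecessor. Thus $z(t_0)$ changes sign at least $j-1$ times. This bounds $j$ and proves the claim.
\vspace{3pt}

\noindent\underline{Step 2.} By Step~1 and the boundedness of $\beta$, the function $|\beta(t+\tau)-\beta(t)|$ is integrable for every $\tau$, and $\int_t^{t+1}\beta\,\dee s$ tends to a limit $\beta_\infty$. Hence every limit $v$ of time translates of $u$ satisfies
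$$
v(t,R)=0,\qquad \partial_rv(t,R)=\beta_\infty,\qquad t\in\mathbb R .
$$
By (UC), applied to $v(t+\tau)-v(t)$, the function $v$ is stationary. It is determined by its Cauchy data at $R$. Therefore $u(t)\to v$ in $C^1_{\rm loc}((\xi,R])$.
\vspace{3pt}

\noindent\underline{Step 3.} Suppose that $v(\xi+\rho)<\frac A2(2\rho)^{-\kappa}$ for some small $\rho>0$. Then Lemma~\ref{L:erode} applies for all large $T$; for $N\ge2$ we use here that $u$ is radially nonincreasing. This bounds $u(T,\xi(T))$, a contradiction.

Hence $v(\xi+\cdot)$ is a singular steady state, and it equals $U$ by Proposition~\ref{P:U}. Since $v\ge0$ and $v(R)=0$, we get $R-\xi=R_*$. If $N\ge2$, then $\xi=0$ and the proof is finished. If $N=1$, the same argument to the left of $\xi$ gives $R+\xi=R_*$ and the convergence there. Again $\xi=0$.
$\Box$

\section{Rates of grow-up solutions}
Throughout this section $R=R_*$, $u$ is radial, and $r\in[0,R]$. Since $U:(0,R]\to[0,\infty)$ is a decreasing diffeomorphism, we can define
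$$
y:=U^{-1}(u)\in(0,R],\qquad h:=y-r .
$$
By \eqref{ode}, the equation for $u$ is equivalent to
\begin{equation}\label{yeq}
\cQ[y]:=\partial_ty-\Delta y+\frac{N-1}y-\Gamma(y,|\nabla y|)=0,
\end{equation}
where $\Gamma(y,P):=a(y)(P^q-1)-b(y)(P^2-1)$. The boundary condition is $h(t,R)=0$. Since $(P^q-1)/(P-1)\ge1$, it follows from \eqref{ab} that
\begin{equation}\label{Gam}
\frac{\Gamma(y,P)}{P-1}\ge cy^{-1-\sigma}\quad\mbox{for small $y>0$ and $P\in[0,2]\setminus\{1\}$}.
\end{equation}

We begin with the existence of solutions that follow a given eigenfunction.

\begin{proposition}\label{P:ex}
Let $\lambda_k>0$. There are $t_0,r_0>0$ and a radially nonincreasing solution $u_k$ on $[t_0,\infty)$, with $u_k(t_0)\in X$, whose shift $h_k$ is positive for $r\le r_0$ and satisfies
$$
e^{\lambda_kt}h_k(t)\to g_k\ \mbox{ in }C^1_{\rm loc}((0,R]),\qquad e^{\lambda_kt}h_k(t,0)\to1\qquad\mbox{as }t\to\infty .
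$$
\end{proposition}
We need three lemmas. The first transmits bounds on $h$ to the origin.

\begin{lemma}\label{L:bar}
Let $\Lambda\ge1$ and $\eta\in(0,1)$, and let $r_0>0$ be small enough in terms of $\Lambda$ and $\eta$. Let $\eps,f\in C^1([t_1,t_2])$ satisfy
$$
0<\eps\le r_0,\qquad \max\{|\eps'|,|f|,|f'|\}\le\Lambda\eps .
$$
Put $D:=[t_1,t_2]\times[0,r_0]$, and let $\Sigma$ be the part of $D$ where $t=t_1$ or $r=r_0$.
\begin{itemize}
\item[{\rm(1)}] If $h\ge f$ on $\Sigma$, then $h\ge f-\eta\eps$ in $D$.
\item[{\rm(2)}] If $h\le\eps$ on $\Sigma$, then $h\le(1+\eta)\eps$ in $D$.
\end{itemize}
In particular, $|h|\le\eps$ on $\Sigma$ implies $|h|\le2\eps$ in $D$.
\end{lemma}
{\bf Proof.}
Put $\nu:=\min\{\sigma,1\}/3$, and assume $(3r_0)^\nu<\eta/2$. Constants may depend on $\Lambda$.

For (1), set
$$
\zeta:=r+\eps,\qquad \underline y:=r+f-\eta\eps+\eps\zeta^\nu .
$$
Then $\underline y<y$ on $\Sigma$, $\underline y\le C\zeta$, and $P:=\partial_r\underline y=1+\nu\eps\zeta^{\nu-1}\in(1,2]$. Where $r>0$ and $\underline y>0$,
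$$
\frac1{\underline y}-\frac Pr\le\frac{\min\{r,C\eps\}}{r\underline y}\le\frac{C\eps}{\zeta\underline y},
\qquad
\partial_t\underline y-\partial_r^2\underline y\le C\eps\zeta^{-2}\le\frac{C\eps}{\zeta\underline y}.
$$
Together with \eqref{Gam}, this gives
$$
\cQ[\underline y]\le\frac\eps{\zeta\underline y}\big(C-c\zeta^{\nu-\sigma}\big)<0
$$
for small $r_0$. So $y$ and $\underline y$ have no first contact at such a point. They have none where $\underline y\le0$, since $y>0$. They have none at $r=0$, since $\partial_ry=0<P$ there. Hence $y>\underline y$ in $D$, which proves (1).

For (2), set
$$
s:=(r^2+\eps^{2+2\nu})^{1/2},\qquad \zeta:=s+\eps,\qquad \bar y:=s+\Big(1+\frac\eta2\Big)\eps-\eps\zeta^\nu .
$$
This function is smooth in $x$, and it satisfies $r+\eps<\bar y\le r+(1+\eta)\eps$ and $\zeta\le\bar y\le2\zeta$. Its slope $P=(r/s)(1-\nu\eps\zeta^{\nu-1})$ lies in $[0,1)$, and
\begin{align*}
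1-P&\ge c\Big(\frac{\eps^{2+2\nu}}{s^2}+\eps\zeta^{\nu-1}\Big),\\
\Delta\bar y-\frac{N-1}{\bar y}-\partial_t\bar y&\le\frac{\eps^{2+2\nu}}{s^3}+\frac{C\eps}{s\zeta}.
\end{align*}
Since $s\ge\eps^{1+\nu}$, we have $s\ge c\zeta^{1+\nu}$. By \eqref{Gam} and $2\nu<\sigma$,
$$
\cQ[\bar y]\ge\frac{\eps^{2+2\nu}}{s^2}\big(c\zeta^{-1-\sigma}-C\zeta^{-1-\nu}\big)
+\eps\big(c\zeta^{\nu-2-\sigma}-C\zeta^{-2-\nu}\big)>0
$$
for small $r_0$. Hence $y<\bar y$ in $D$.
$\Box$\vspace{5pt}

The second lemma identifies the value of the shift at the origin.

\begin{lemma}\label{L:tip}
Let $u$ be global and $\lambda:=\lambda_k>0$. Suppose that $|h|\le Me^{-\lambda t}$ for large $t$, and that $e^{\lambda t}h(t,r)\to\gamma g_k(r)$ for every $r\in(0,R]$. Then $\gamma\ge0$ and $e^{\lambda t}h(t,0)\to\gamma$.
\end{lemma}
{\bf Proof.}
Suppose that $\gamma<0$. Take $r_0$ small and then $t_1$ large. On $[t_1,t_1+1)\times[0,r_0]$, put
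$$
\theta:=e^{-\lambda t_1},\qquad \tau:=\theta(t_1+1-t),\qquad s:=(r^2+\tau)^{1/2},\qquad \bar y:=(1-\theta)s .
$$
We have $1-\partial_r\bar y\ge c(\theta+\tau/s^2)$, $\Delta\bar y-(N-1)/\bar y\le\tau/s^3$, and $\partial_t\bar y\ge-\theta/s$. By \eqref{Gam},
$$
\cQ[\bar y]\ge\frac{cs^{-\sigma}-1}s\Big(\theta+\frac\tau{s^2}\Big)>0 .
$$
Moreover,
\begin{align*}
\bar y-r&\ge\theta\Big(\frac1{3r_0}-2r_0\Big)>M\theta\ge h&&\mbox{at }t=t_1,\\
\bar y-r&\ge-2r_0\theta>\frac\gamma2e^{-\lambda}\theta\ge h&&\mbox{at }r=r_0 .
\end{align*}
Hence $y<\bar y$. This forces $y(t_1+1,0)=0$, which is impossible. Thus $\gamma\ge0$.

Now let $\eta\in(0,1)$. For small $r_0$ and large $t_1$, we have $|e^{\lambda t}h(t,r_0)-\gamma|\le\eta$ for $t\ge t_1$. Apply Lemma~\ref{L:bar}~(1) with
$$
\eps=e^{-\lambda t},\qquad f=e^{-\lambda t}\big(\gamma-\eta-(M+\gamma)e^{t_1-t}\big),
$$
and Lemma~\ref{L:bar}~(2) with $\eps=e^{-\lambda t}(\gamma+\eta+Me^{t_1-t})$. In both cases $\Lambda$ is independent of $r_0$ and $t_1$. We find that all limit points of $e^{\lambda t}h(t,0)$ lie in $[\gamma-2\eta,(1+\eta)(\gamma+\eta)]$. Letting $\eta\to0$ finishes the proof.
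$\Box$\vspace{5pt}

The third lemma linearizes \eqref{yeq}. Fix a smooth function $\chi$ with values in $[0,1]$ such that $\chi=0$ on $[0,8]$ and $\chi=1$ on $[9,\infty)$.

\begin{lemma}\label{L:lin}
Let $\eps\in C^1([t_0,T))$ satisfy $0<\eps\le R/10$ and $|\eps'|\le\Lambda\eps$. Suppose that $|h|\le\eps$ on $[0,R]$ and that $0\le\partial_ry\le M$ for $r\ge2\eps$. Put
$$
H:=\chi(r/\eps)h,\qquad F:=\partial_tH+\cA H .
$$
Then, with $C$ depending only on $\Lambda$, $M$, $N$, $p$, and $q$,
\begin{equation}\label{F}
|F|\le C\eps^2r^{-7-3\sigma},\qquad \|F(t)\|_\omega\le C\eps(t)^2
\end{equation}
for $t\ge t_0+1$. If in addition $r|\partial_rh|+r^2|\partial_r^2h|\le M\eps$ for $t=t_0$ and $r\ge2\eps$, then \eqref{F} holds for all $t>t_0$.
\end{lemma}
{\bf Proof.}
By \eqref{yeq}, for $r\ge2\eps$,
$$
\partial_th=\partial_r^2h+\frac{N-1}r\partial_rh+\frac{N-1}{ry}h+\Gamma(y,1+\partial_rh).
$$
In this region $r/2\le y\le3r/2$. Hence \eqref{ab} and \eqref{om} give
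\begin{align}
|\partial_th-\partial_r^2h|&\le Cr^{-2-\sigma}(|h|+|\partial_rh|),\label{l1}\\
|\partial_th+\cA h|&\le Cr^{-3-\sigma}(h^2+|\partial_rh|^2).\label{l2}
\end{align}
Let $r\ge8\eps(t)$, and consider the backward parabolic cylinder of radius $cr^{2+\sigma}$ at $(t,r)$, with $c$ small. It lies in the region just considered, and $|h|\le2\eps(t)$ in it. After rescaling the cylinder to unit size, \eqref{l1} has bounded coefficients. Local parabolic estimates therefore yield
$$
|\partial_rh(t,r)|\le C\eps(t)r^{-2-\sigma}.
$$
They are used up to $r=R$, and up to $t=t_0$ under the additional hypothesis.

By \eqref{l2}, the term $\chi(\partial_th+\cA h)$ obeys the first bound in \eqref{F}. The remaining terms of $F$ contain derivatives of $\chi$. They are supported in $8\eps\le r\le9\eps$, where they are bounded by $Cr^{-1-\sigma}\le C\eps^2r^{-3-\sigma}$. The second bound in \eqref{F} follows from the first and \eqref{om}.
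$\Box$\vspace{5pt}

We shall pass from weighted to pointwise bounds by a standard local estimate. If $\partial_tZ+\cA Z=F$ and $Z(t,R)=0$, then for $0<\delta<R$,
\begin{equation}\label{loc}
\|Z(t)\|_{C^1([\delta,R])}\le C_\delta\sup_{\tau\in[t-1,t]}\big(\|Z(\tau)\|_\omega+\|F(\tau)\|_{L^\infty(\delta/2,R)}\big).
\end{equation}
If $t-1$ precedes the initial time $t_0$, one restricts to $\tau>t_0$ and adds $C_\delta\|Z(t_0)\|_{C^2([\delta/2,R])}$ to the right-hand side.
\vspace{5pt}

\noindent{\bf Proof of Proposition~\ref{P:ex}.}
Write $\lambda:=\lambda_k$, $g:=g_k$, and $E(t):=e^{-\lambda t}$. Fix $\mu$ with
$$
\lambda<\mu<\min\{\lambda_{k+1},2\lambda\}.
$$
Let $\Pi$ be the orthogonal projection onto $V:={\rm span}\{g_1,\dots,g_k\}$. Fix $r_0$ so small that $|g-1|\le1/8$ on $[0,r_0]$ and that Lemma~\ref{L:bar} applies with $\Lambda=\lambda+1$ and $\eta=1/4$. Below, $t_0$ is large, and the constants are independent of $t_0$ and of the parameter $\psi$.
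\vspace{3pt}

\noindent\underline{Step 1.} We choose the initial data. Put $E_0:=E(t_0)$. For $\psi\in V$ with $\|\psi\|_\omega\le2$, define
$$
Y(r):=r+E_0g(r)+e^{-\mu t_0}\psi(r),\qquad
s(r):=\begin{cases}(r^2+E_0^2)/(2E_0),&r\le E_0,\\ r,&r\ge E_0,\end{cases}
$$
and prescribe $y(t_0,r):=Y(s(r))$. By \eqref{gk}, $Y(R)=R$ and $1/2\le Y'\le2$ on $[E_0/2,R]$. Also,
$$
E_0/2\le h(t_0)\le2E_0\quad\mbox{on }[0,r_0].
$$
Thus $u(t_0):=U(y(t_0))$ is a radially nonincreasing element of $X$, and it depends continuously on $\psi$.

Let $u$ be the corresponding solution. Define $H$ as in Lemma~\ref{L:lin}, with $\eps:=(3+\|g\|_{L^\infty})E$, and put
$$
Z:=H-Eg,\qquad n(t):=e^{\mu t}\|\Pi Z(t)\|_\omega .
$$
The difference $Z(t_0)-e^{-\mu t_0}\psi$ is bounded and supported in $r\le9\eps(t_0)$. By \eqref{om},
\begin{equation}\label{Z0}
\|Z(t_0)-e^{-\mu t_0}\psi\|_\omega\le CE_0^2 .
\end{equation}
Let $I=[t_0,T)$ be the maximal interval on which $u$ exists and
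\begin{equation}\label{boot}
n<3,\qquad |h-Eg|<E/4\quad\mbox{on }[r_0,R].
\end{equation}

\noindent\underline{Step 2.} We show that $T<\infty$ only if $n(T)=3$. On $I$ we have $E/2\le h(t,r_0)\le2E$. Hence Lemma~\ref{L:bar} gives
\begin{equation}\label{inner}
E/4\le h\le3E\quad\mbox{on }I\times[0,r_0].
\end{equation}
In particular $\|u(t)\|_{L^\infty}\le U(E(t)/4)$, so $u$ does not blow up at a finite $T$.

Furthermore, $|h|\le\eps$ and $u\le Cr^{-\kappa}$. Lemma~\ref{L:grad}, with $r_1=0$, gives $|\partial_ru|\le Cr^{-\kappa-1}$. Therefore $0\le\partial_ry\le C$ for $r\ge2\eps$. In view of \eqref{gk}, all the hypotheses of Lemma~\ref{L:lin} hold, and
\begin{equation}\label{Zeq}
\partial_tZ+\cA Z=F,\qquad \|F(t)\|_\omega\le Ce^{-2\lambda t},\qquad t_0<t<T .
\end{equation}
By Duhamel's formula, \eqref{Z0}, and the choice of $\mu$, we get $\|Z-\Pi Z\|_\omega\le Ce^{-\mu t}$. Since $n<3$, it follows that
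\begin{equation}\label{Zb}
\|Z(t)\|_\omega\le Ce^{-\mu t},\qquad t\in I .
\end{equation}
Now \eqref{F} and \eqref{loc} give $|h-Eg|\le Ce^{-\mu t}\le E/8$ on $[r_0,R]$. This improves the second inequality in \eqref{boot} and proves the claim.
\vspace{3pt}

\noindent\underline{Step 3.} We choose $\psi$. Since $\cA\le\lambda$ on $V$, \eqref{Zeq} yields
\begin{equation}\label{out}
n'\ge(\mu-\lambda)n-Ce^{(\mu-2\lambda)t}>0\quad\mbox{whenever }t\in(t_0,T)\mbox{ and }n\ge1/2 .
\end{equation}
Suppose that $T<\infty$ for every $\psi$. Let $\tau(\psi)\in I$ be the first time at which $n\ge1$. By \eqref{out} and continuous dependence, $\tau$ is continuous. Hence
$$
\psi\mapsto\frac{\Pi Z(\tau(\psi))}{\|\Pi Z(\tau(\psi))\|_\omega}
$$
maps the ball $\{\|\psi\|_\omega\le2\}$ of $V$ continuously into the unit sphere. On the boundary of the ball, \eqref{Z0} shows that $\tau(\psi)=t_0$ and that the map is uniformly close to $\psi/2$. This contradicts Brouwer's theorem.

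So $T=\infty$ for some $\psi$. For this solution, the assertions follow from \eqref{inner}, \eqref{Zb}, \eqref{loc}, and Lemma~\ref{L:tip}.
$\Box$\vspace{5pt}

We close the section by showing that no other rates occur.

\begin{proposition}\label{P:class}
Assume that $0$ is not an eigenvalue of $\cA$, and let $u$ be a radial grow-up solution. Then $e^{\lambda_kt}h(t,0)$ has a positive finite limit for some $k$ with $\lambda_k>0$.
\end{proposition}
{\bf Proof.}
By Lemma~\ref{L:peak}, $y(t)$ is nondecreasing in $r$ for large $t$. Since $y>0$, Proposition~\ref{P:conv} shows that
$$
m(t):=\sup_{\tau\ge t}\|h(\tau)\|_{L^\infty}\to0 .
$$
The function $m$ is positive, continuous, and nonincreasing. Put $r_1(t):=\int_{t-1}^tm\,\dee s$. For large $t$ we have $|r_1'|\le1$ and $u\le U(r-r_1)\le C(r-r_1)^{-\kappa}$ for $r>r_1$. By Lemma~\ref{L:grad},
$$
0\le\partial_ry\le C\quad\mbox{for }r\ge2m(t-1).
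$$
Hence Lemma~\ref{L:lin} applies for large times, with any small $\eps$ such that $\eps(t)\ge m(t-1)$ and $|\eps'|\le\Lambda\eps$.
\vspace{3pt}

\noindent\underline{Step 1.} We show that $m$ decays exponentially. Let $T$ be large, and take $\eps\equiv m(T)$. Then $\|H\|_\omega\le Cm(T)$ and $\|F\|_\omega\le Cm(T)^2$ for $t\ge T+2$. The components of $H$ with negative eigenvalues are bounded. Integrating their equations from $t=\infty$, we see that they are $O(m(T)^2)$. If $\alpha_0$ is the least positive eigenvalue, it follows that
$$
\|H(t)\|_\omega\le Cm(T)\big(e^{-\alpha_0(t-T)}+m(T)\big),\qquad t\ge T .
$$
By \eqref{loc} and Lemma~\ref{L:bar}, the same bound holds for $\|h(t)\|_{L^\infty}$, with $C$ independent of $T$. Thus $m(T+L)\le m(T)/2$ for a fixed $L$ and all large $T$. Consequently $m(t)=O(e^{-\alpha t})$ for some $\alpha>0$.
\vspace{3pt}

\noindent\underline{Step 2.} For any such $\alpha$, take $\eps=Ce^{-\alpha t}$. Then $\|F\|_\omega=O(e^{-2\alpha t})$. Expanding in eigenfunctions, we find constants $\gamma_j$ such that
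$$
\Big\|H(t)-\sum_{\alpha\le\lambda_j<3\alpha/2}\gamma_je^{-\lambda_jt}g_j\Big\|_\omega=O(e^{-3\alpha t/2}).
$$
Suppose that some $\gamma_j$ is nonzero, and let $\gamma_k$ be the first one. By \eqref{loc} and Lemma~\ref{L:bar}, the hypotheses of Lemma~\ref{L:tip} hold with $\gamma=\gamma_k$. Hence $\gamma_k>0$, and the proposition follows.

Otherwise, \eqref{loc} and Lemma~\ref{L:bar} give $m(t)=O(e^{-3\alpha t/2})$, and we repeat the argument with $3\alpha/2$ in place of $\alpha$. It remains to exclude the case
\begin{equation}\label{super}
m(t)=O(e^{-\alpha t})\quad\mbox{for every }\alpha>0 .
\end{equation}

\noindent\underline{Step 3.} Choose $\delta>0$ such that $U(\delta)>\|u(t)\|_{L^\infty}$ for $t\in[1,2]$. By (Z), there is $t_1\in(1,2)$ such that $u(t_1)-U$ has only simple zeros in $[\delta,R]$. Let $J$ be their number.

Let $u_k$ be given by Proposition~\ref{P:ex}. As $\tau\to\infty$, we have $u_k(\tau)\to U$ in $C^1([\delta,R])$, and $u_k(\tau)>u(t_1)$ on $[0,\delta]$ by monotonicity. So for a large fixed $\tau$, the difference $u(t_1)-u_k(\tau)$ changes sign at most $J$ times in $(0,R)$. By Lemma~\ref{L:arc}, the same is true of $u(t_1+t)-u_k(\tau+t)$ for all $t>0$, and hence of
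$$
e^{\lambda_k(\tau+t)}\big(h_k(\tau+t)-h(t_1+t)\big).
$$
Under \eqref{super}, this function tends to $g_k$ as $t\to\infty$. Thus $g_k$ has at most $J$ sign changes for every $k$ with $\lambda_k>0$. Since $\lambda_k\to\infty$, this contradicts Sturm's comparison theorem on $[R/2,R]$.
$\Box$

\section{Proofs of Theorems~\ref{T1} and \ref{T2}}
{\bf Proof of Theorem~\ref{T1}.}
Assertion (1) is Proposition~\ref{P:conv}, and assertion (3) is part of Proposition~\ref{P:U}. Since $\lambda_k\to\infty$, Proposition~\ref{P:ex} applies for large $k$. After a translation in time, it gives assertion (2).
$\Box$\vspace{5pt}

\noindent{\bf Proof of Theorem~\ref{T2}.}
For a radially nonincreasing solution, $\|u(t)\|_{L^\infty}=U(h(t,0))$. If $e^{\lambda_kt}h(t,0)\to\gamma>0$, then \eqref{Uasy} gives
$$
e^{-\kappa\lambda_kt}\|u(t)\|_{L^\infty}\to A\gamma^{-\kappa}.
$$
Assertions (1) and (2) therefore follow from Propositions~\ref{P:ex} and \ref{P:class}, together with Lemma~\ref{L:peak}.

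Let $\lambda_1>0$. The first eigenfunction satisfies $g_1>0$ on $[0,R)$ and $g_1'(R)<0$. By Proposition~\ref{P:ex}, there is $t_1$ such that $h_1(t_1)>0$ on $[0,R)$ and $\partial_rh_1(t_1,R)<0$. In other words, $U-u_1(t_1)$ is positive on $(0,R)$ and has negative derivative at $R$.

The solution $u_1(t)$ is radially nonincreasing and tends to $U$ in $C^1_{\rm loc}((0,R])$. Hence, for large $t_2$, the difference $u_1(t_2)-u_1(t_1)$ is positive in $B_R$ and has negative outer normal derivative. The set
$$
\{\varphi\in X:\ u_1(t_1)\le\varphi\le u_1(t_2)\}
$$
therefore has nonempty interior in $X$. By comparison, every solution starting in this set satisfies $u_1(t_1+t)\le u(t)\le u_1(t_2+t)$. This proves assertion (3). The last sentence of the theorem follows from Proposition~\ref{P:spec}.
$\Box$

\end{document}
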